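\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\pd}{\partial}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NL}{\mathcal{N}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\SG}{\mathbf{S}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\arccot}{arccot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of stable self-similar blowup for corotational wave maps and equivariant Yang--Mills connections}
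\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corotational wave maps into the sphere and equivariant Yang--Mills connections have an explicit self-similar blowup solution in every energy-supercritical dimension. Donninger and Ostermann proved that these solutions are stable in regions reaching past the blowup time and arbitrarily close to the future light cone of the singularity. We give a short proof of their theorems, in the same regions and the same Sobolev norms, from textbook results alone. It iterates a single finite-time estimate in Cartesian coordinates. Mode stability, previously obtained by the quasi-solution method, is proved along the way by a positivity argument that covers both models and all dimensions at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with two geometric wave equations on Minkowski spacetime $\R^{1,n}$ with metric $\operatorname{diag}(-1,1,\dots,1)$. A \emph{wave map} $U:\R^{1,n}\to\mathbb{S}^n\subset\R^{n+1}$ solves
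\begin{equation}\label{eq:WM}
\pd^\mu\pd_\mu U+\langle\pd^\mu U,\pd_\mu U\rangle U=0 ,
\end{equation}
and a \emph{Yang--Mills connection} $A_\mu:\R^{1,n}\to\mathfrak{so}(n)$ solves
\begin{equation}\label{eq:YM}
\pd^\mu F_{\mu\nu}+[A^\mu,F_{\mu\nu}]=0,\qquad F_{\mu\nu}=\pd_\mu A_\nu-\pd_\nu A_\mu+[A_\mu,A_\nu].
\end{equation}
Both equations are scale invariant. They are energy-supercritical for $n\geq3$ and $n\geq5$, respectively, and we assume this throughout. For $y\in\R^n$ put
\[
\Exp(y)=\Big(\frac{\sin|y|}{|y|}\,y,\ \cos|y|\Big),\qquad
\mathcal{A}(y)_\mu{}^{ij}=y^i\delta_\mu{}^j-y^j\delta_\mu{}^i .
\]
A map $U=\Exp(x\psi)$ is called \emph{corotational} and a connection $A=\mathcal{A}(x\psi)$ is called \emph{equivariant} if the scalar profile $\psi(t,x)$ is radial in $x$.

\subsection{Self-similar blowup and its stability}
The explicit blowup solutions \cite{Sh,TS,Bi02,BB} are $U_T^*=\Exp(x\psi_T^*)$ and $A_T^*=\mathcal{A}(x\psi_T^*)$, where
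\begin{equation}\label{eq:profile}
\psi_T^*(t,x)=
\begin{dcases}
\frac{2}{|x|}\arccot\frac{\sqrt c\,(T-t)}{|x|},\quad c=n-2, &\text{for wave maps,}\\
\frac{\beta^{-1}}{c\,(T-t)^2+|x|^2},\quad c=\frac{2(n-4)+\sqrt{3(n-2)(n-4)}}{3}, &\text{for Yang--Mills.}
\end{dcases}
\end{equation}
Here $\arccot$ takes values in $(0,\pi)$ and $\beta=\big(3(n-2)-\sqrt{3(n-2)(n-4)}\big)/(4n-4)$. The profiles are smooth and positive off the half-line $\{t\geq T,\ x=0\}$.

Stability in the backward light cone was established in the lowest dimensions in \cite{Do11,DSA,Do14,CDX,CDGH} and in all odd dimensions in \cite{CDG,ChDG,Gl22}. Glogi\'c \cite{GlWM,GlYM} treated the whole slab $0\leq t<T$ in all dimensions. Regions extending past the blowup time were first reached in \cite{BDS,DO23}, in odd dimensions. Donninger and Ostermann \cite{DO} then proved the two theorems below. Our contribution is a simpler proof of them.

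\subsection{The main results and comments}
For $-1\leq\kappa<1$ and $r>0$ let
\[
\Omega_T=\{(t,x): 0\leq t<T+\kappa|x|\},\qquad \Lambda_T=\{(t,x)\in\Omega_T: t<|x|-r\}.
\]

\begin{definition}\label{def:height}
A \emph{height function} is a smooth, radial, convex function $h$ with $|\nabla h|<1$ such that, for some $R\geq r'>r$, we have $h=-1$ on $\B_{r'}$ and $h=\kappa R$ on $\pd\B_R$. For $0\leq t<T$, the hypersurface $\Sigma_T(t)$ is the image of
\[
\B_R\ni\xi\mapsto\big(T+(T-t)h(\xi),\,(T-t)\xi\big),
\]
and $\|\cdot\|_{H^k(\Sigma_T(t))}$ is the $H^k(\B_R)$-norm of the pullback under this map, taken componentwise.
\end{definition}

We fix $\kappa$, $r$, $h$ and $R$ for the rest of the paper, and write $u[t]=(u(t,\cdot),\pd_tu(t,\cdot))$.

\begin{theorem}[Wave maps]\label{thm:WM}
Let $n\geq3$ and $k\geq\frac n2+1$ be integers and let $0<\varepsilon_r\leq\frac{2(n-2)}{n-2+r^2}$. There are $\delta^*,\omega>0$ and $M\geq1$ with the following property. Let $0<\delta\leq\delta^*$, let $f,g\in C^\infty_{\mathrm{rad}}(\R^n)$, and suppose that the data $X=\Exp(xf)$, $Y=d\Exp_{xf}(xg)$ satisfy
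\begin{gather*}
(X,Y)=U_1^*[0]\ \text{ in }\R^n\setminus\B_r,\qquad X^{n+1}\geq-1+\varepsilon_r\ \text{ in }\B_r,\\
\|(X,Y)-U_1^*[0]\|_{H^k\times H^{k-1}(\R^n)}\leq\delta/M .
\end{gather*}
Then there are $T\in[1-\delta,1+\delta]$ and a unique smooth corotational wave map $U$ on $\Omega_T$ with $U[0]=(X,Y)$. It equals $U_1^*$ in $\Lambda_T$, and
\[
\|U-U_T^*\|_{H^k(\Sigma_T(t))}\lesssim\delta\Big(\frac{T-t}{T}\Big)^\omega,\qquad 0\leq t<T .
\]
\end{theorem}

\begin{theorem}[Yang--Mills]\label{thm:YM}
Let $n\geq5$ and $k\geq\frac{n+1}2$ be integers. There are $\delta^*,\omega>0$ and $M\geq1$ with the following property. Let $0<\delta\leq\delta^*$, and let $f,g\in C^\infty_{\mathrm{rad}}(\R^n)$ be supported in $\B_r$ with
\[
\|(\mathcal{A}(xf),\mathcal{A}(xg))\|_{H^k\times H^{k-1}(\R^n)}\leq\delta/M .
\]
Then there are $T\in[1-\delta,1+\delta]$ and a unique smooth equivariant Yang--Mills connection $A$ on $\Omega_T$ with $A[0]=A_1^*[0]+(\mathcal{A}(xf),\mathcal{A}(xg))$. It equals $A_1^*$ in $\Lambda_T$, and
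\[
\frac{\|A-A_T^*\|_{H^k(\Sigma_T(t))}}{\|A_T^*\|_{H^k(\Sigma_T(t))}}\lesssim\delta\Big(\frac{T-t}{T}\Big)^\omega,\qquad 0\leq t<T .
\]
\end{theorem}

\begin{remark}
The proof in \cite{DO} evolves the equation along the curved hypersurfaces $\Sigma_T(t)$. This calls for adapted inner products, commuting operators and a range condition for the Lumer--Phillips theorem. We do not evolve along them. Each $\Sigma_T(t)$ lies in the domain of dependence of a flat disc of radius comparable to $T-t$, and after rescaling its past stays a fixed distance away from the singularity. So one finite-time estimate controls both $\Sigma_T(t)$ and the next, smaller disc, and the theorems follow by iterating it.
\end{remark}

\begin{remark}
The spectral input of \cite{DO} consists of mode stability and the absence of a Jordan block at the symmetry eigenvalue. These are taken from \cite{CDG,Gl22} and \cite{ChDG,GlWM,Gl22}, respectively. We assume neither. Both follow from Lemma~\ref{lem:mode}, whose proof can be checked by hand.
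\end{remark}

\subsection{Earlier work on which the proof draws}
The overall scheme is that of \cite{Do11,DSA}: use compactness to reduce linear stability to an ODE, then remove the one unstable direction by adjusting $T$. Wave propagators in cones are defined through Sobolev extension in \cite{BDS}. The decay of the top-order energy under rescaling is exploited in \cite{GlWM}, and contraction up to a compact error in \cite{MRRS,Kim,DM}. The work \cite{DM} proves stability of the wave map without symmetry, in the backward cone and at high regularity. Kadar and Kehrberger \cite{KK} also pass from the interior to the exterior. They reach the Cauchy horizon by a scattering argument, assuming additional regularity along the backward cone. Iterated rescaling and topological shooting are classical for heat equations \cite{BKL,BK,MZ}.

The reduction of mode stability to a three-term recurrence goes back to Bizo\'n \cite{Bi05}. In \cite{CDGH,CDG,Gl22} the symmetry eigenvalue is removed by a supersymmetric transformation, and the resulting recurrence is compared with a fitted quasi-solution. We only divide by the symmetry mode, after which the recurrence preserves a sequence of half-planes. This idea is modelled on Van Vleck's sector criterion for continued fractions \cite{Wall}. I am not aware of an earlier use of it for this problem.

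Finally, the H\"older exponents in Lemma~\ref{lem:product} are essentially those of \cite{DO}, and Lemma~\ref{lem:lift} is known \cite{Gl22,GlWM,Os}. We include the short proofs.

\subsection{Notation}
We write $\Box=-\pd_t^2+\Delta$, and $\B_R$ is the open ball about the origin. Implicit constants may depend on the fixed parameters, but not on the data, on $\delta$ or on $t$. By Whitney's theorem on even functions, a smooth radial function is a smooth function of $|x|^2$. In particular, it may be regarded as a smooth radial function in any dimension.

\section{The stability problem for the radial equation}

Put $d=n+2$, and let $s=1$ for wave maps and $s=2$ for Yang--Mills. In the symmetry classes above, \eqref{eq:WM} and \eqref{eq:YM} are equivalent to the radial equation
\begin{equation}\label{eq:radial}
\Box\psi+F(x,\psi)=0,\qquad
F(x,y)=\begin{dcases}
-\frac{d-3}{2}\,\frac{\sin(2|x|y)-2|x|y}{|x|^3}&\text{if }s=1,\\
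(d-4)(3y^2-|x|^2y^3)&\text{if }s=2,
\end{dcases}
\end{equation}
on $\R^{1,d}$; see \cite{CST}. This equation is invariant under the scaling
\[
\psi\mapsto\psi_a,\qquad \psi_a(t,x)=a^s\psi(at,ax),\qquad a>0 .
\]
For wave maps $c=d-4$, and for Yang--Mills $c>d-6$. Hence in both cases
\begin{equation}\label{eq:constants}
2s+3\leq d\leq c+2s+2,\qquad c\geq1,\qquad c=1\text{ only if }(s,d)=(1,5).
\end{equation}

\begin{theorem}\label{thm:radial}
Let $k$ be an integer with $2k\geq d+1-s$. There are $\varepsilon_0,\omega>0$ with the following property. Suppose that $f,g\in C^\infty_{\mathrm{rad}}(\R^d)$ vanish for $|x|\geq r$ and that
$\varepsilon:=\|(f,g)\|_{H^k\times H^{k-1}(\R^d)}\leq\varepsilon_0$.
Then there are $T$ with $|T-1|\lesssim\varepsilon$ and a unique solution $\psi\in C^\infty(\Omega_T)$ of \eqref{eq:radial} with $\psi[0]=\psi_1^*[0]+(f,g)$. It is radial, equals $\psi_1^*$ in $\Lambda_T$, and for $0\leq t<T$ satisfies
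\begin{equation}\label{eq:main}
(T-t)^s\|\psi-\psi_T^*\|_{H^k(\Sigma_T(t))}+(T-t)^{s+1}\|\pd_t(\psi-\psi_T^*)\|_{H^{k-1}(\Sigma_T(t))}\lesssim\varepsilon\Big(\frac{T-t}{T}\Big)^\omega .
\end{equation}
\end{theorem}

\begin{remark}
The pullbacks of $(T-t)^s\psi_T^*$ and $(T-t)^{s+1}\pd_t\psi_T^*$ to $\B_R$ are fixed nonzero functions, and the first is bounded below by a positive constant. So \eqref{eq:main} gives the relative Sobolev estimates of \cite[Theorem 2.1]{DO} and, for $k>d/2$, the relative pointwise estimate stated there. If $\varepsilon\leq\delta/C^2$ with $C$ large, then $|T-1|\leq\delta/C$. Thus Theorem~\ref{thm:radial} contains that theorem.
\end{remark}

\subsection{Normalization and outline}
We move the singularity to the origin and the initial time to $-1$. Let $\phi=\psi_0^*$, so that $\phi_a=\phi$ for all $a>0$, and let $V=F_y(x,\phi)$. Differentiating \eqref{eq:radial} in $t$ shows that $(\Box+V)\pd_t\phi=0$. By \eqref{eq:profile},
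\begin{equation}\label{eq:symmode}
\pd_t\phi=\mathrm{const}\cdot|t|^{-s-1}(c+z)^{-s},\qquad z=|x|^2/t^2,\quad t<0,
\end{equation}
with a positive constant. We fix the large radius
\begin{equation}\label{eq:L}
L=1+2R+\frac{2+4r}{1-\kappa}.
\end{equation}
Let $\mathcal{D}=C^\infty_{\mathrm{rad}}(\overline{\B_L};\C)^2$. For integers $m\geq1$, let $\HH^m$ be its completion in the norm $\|\cdot\|_m$ of $H^m\times H^{m-1}(\B_L)$. There is a real linear extension operator $E:\mathcal{D}\to C^\infty_{\mathrm{rad}}(\R^d)^2$, with values supported in $\B_{L+1}$, that is bounded for every $m$. To obtain it, average Stein's extension operator \cite[Ch.~VI]{St} over $O(d)$ and cut off.

Section~\ref{sec:linear} shows that the rescaled linearized flow on $\HH^k$ decays on a hyperplane. Section~\ref{sec:nonlinear} compares one step of the nonlinear flow with it and selects a decaying orbit by nested intervals. Section~\ref{sec:proofs} assembles the solution from this orbit.

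\subsection{Energy estimates}
A subset of $\{t\geq t_0\}$ is a \emph{past set} if, along with each of its points, it contains the backward light cone of that point down to time $t_0$. Linear wave equations with smooth coefficients and smooth data have smooth solutions, which are determined on a past set by the data on its base \cite[Ch.~6]{Ho}. The same uniqueness holds for smooth solutions of \eqref{eq:radial} and \eqref{eq:WM}, since the difference of two solutions solves such a linear equation.

On a time interval $I=[-1,t_1]$ we use the norms
\[
\tn{u}_m=\sup_{t\in I}\sum_{|\alpha|\leq m}\|\pd^\alpha u(t,\cdot)\|_{L^2(\R^d)},
\]
where $\alpha$ ranges over \emph{spacetime} multi-indices. We also put
\[
\|u\|_\Sigma=\|u(h(\xi),\xi)\|_{H^k_\xi(\B_R)}+\|(\pd_tu)(h(\xi),\xi)\|_{H^{k-1}_\xi(\B_R)},
\]
and note that Definition~\ref{def:height} implies
\begin{equation}\label{eq:h}
-1\leq h(\xi)\leq|\xi|-1 .
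\end{equation}

\begin{lemma}\label{lem:energy}
Let $W\in C^\infty(I\times\R^d)$ and $m\geq1$. For smooth $u$ supported in a fixed compact subset of $I\times\R^d$,
\[
\tn{u}_m\lesssim\|u[-1]\|_{H^m\times H^{m-1}(\R^d)}+\tn{(\Box+W)u}_{m-1}.
\]
If $m=k$, $t_1\geq R$ and $0<\varrho<1$, then the right-hand side also bounds $\|u_b\|_\Sigma$, uniformly for $b\in[\varrho,1]$.
\end{lemma}

\begin{proof}
For $w=\pd^\alpha u$ with $|\alpha|\leq m-1$, the density $e=\frac12(|\pd_tw|^2+|\nabla w|^2)$ satisfies
\[
\pd_te=\operatorname{div}\Re(\overline{\pd_tw}\,\nabla w)-\Re(\overline{\pd_tw}\,\Box w).
\]
Integrate this over time slabs and apply Gr\"onwall's inequality. The norm of $u$ itself is recovered by integrating $\pd_tu$ in time, and the higher time derivatives at $t=-1$ are expressed through the equation. This gives the first claim.

For the second, integrate over the part of $I\times\R^d$ below the graph $t=bh(x/b)$. The flux through the graph is at least $(1-|\nabla h|)e$. This is nonnegative everywhere and comparable to $e$ for $|x|\leq bR$, where the graph lies in $I\times\R^d$ by \eqref{eq:h}. Hence all $\pd^\alpha u$ with $|\alpha|\leq k$ are controlled in $L^2$ on that part of the graph, and the chain rule finishes the proof.
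\end{proof}

\section{The linearized flow and its stability}\label{sec:linear}

\subsection{Construction of the flow}
For $\ff\in\mathcal{D}$, let $u$ solve $(\Box+V)u=0$ on $[-1,0)\times\R^d$ with $u[-1]=E\ff$. Define
\[
\SG(\tau)\ff=u_a[-1]\big|_{\B_L}\in\mathcal{D},\qquad a=e^{-\tau},\quad\tau\geq0 .
\]
The cone $\{-1\leq t<0,\ |x|\leq L|t|\}$ is a past set, so in it $u$ depends only on $\ff$. The linearized equation is scale invariant, and therefore $\SG(\tau+\tau')=\SG(\tau)\SG(\tau')$. By Lemma~\ref{lem:energy}, $\SG(\tau)$ is bounded on $\HH^m$, locally uniformly in $\tau$. Since orbits of smooth data are continuous, $\SG$ extends to a strongly continuous semigroup on every $\HH^m$. The solution $\pd_t\phi$ gives
\[
\SG(\tau)\ff^*=e^\tau\ff^*,\qquad \ff^*:=(\pd_t\phi)[-1]\big|_{\B_L}.
\]

\begin{lemma}\label{lem:split}
The space $\HH^k$ is the direct sum of two closed invariant subspaces $\mathcal{U}$ and $\mathcal{S}$ with the following properties. The space $\mathcal{U}$ is finite dimensional and contained in $\mathcal{D}$, and all eigenvalues of the generator on $\mathcal{U}$ have nonnegative real part. The operator norm of $\SG(\tau)|_{\mathcal{S}}$ tends to $0$ as $\tau\to\infty$.
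\end{lemma}

\begin{proof}
Let $m\geq k$. Define $\SG_0(\tau)$ like $\SG(\tau)$, using the free wave $u^0$ with data $E\ff$. As $\Box(u-u^0)=-Vu$ with zero data, Lemma~\ref{lem:energy} shows that $\SG(\tau)-\SG_0(\tau)$ maps $\HH^m$ boundedly into $\HH^{m+1}$. It is therefore compact on $\HH^m$.

Let $[\,\cdot\,]_m$ be the top-order seminorm on $\HH^m$. Its kernel is a finite-dimensional space of polynomials, and we let $\Pi$ be the orthogonal projection onto it. Poincar\'e's inequality, scaling, and conservation of the free energy for the derivatives of $u^0$ give
\[
\|(1-\Pi)\SG_0(\tau)\ff\|_m\lesssim[\SG_0(\tau)\ff]_m\lesssim e^{-(m+s-d/2)\tau}\|\ff\|_m ,
\]
with constants independent of $\tau$. Since $m+s>d/2$, for large $\tau$ the operator $\SG(\tau)$ is at distance less than $1$ from a compact operator. By the structure theorem for quasi-compact semigroups \cite[Proposition V.3.5, Theorem V.3.7]{EN}, any strongly continuous semigroup with this property has a splitting as in the statement, except for the inclusion in $\mathcal{D}$. We denote it by $\HH^m=\mathcal{U}_m\oplus\mathcal{S}_m$.

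No nonzero orbit in $\mathcal{U}_m$ or $\mathcal{U}_k$ tends to zero, while all orbits in $\mathcal{S}_m$ and $\mathcal{S}_k$ do. Hence the projection of $\HH^k$ onto $\mathcal{U}_k$ along $\mathcal{S}_k$ annihilates $\mathcal{S}_m$. It fixes $\mathcal{U}_m$, which is spanned by generalized eigenvectors with nonnegative real parts. So it maps the dense subspace $\HH^m$ onto $\mathcal{U}_m$, and $\mathcal{U}_m$ is dense in $\mathcal{U}_k$. Thus $\mathcal{U}_k=\mathcal{U}_m\subset\HH^m$ for all $m\geq k$, and $\mathcal{U}_k\subset\mathcal{D}$.
\end{proof}

\subsection{Mode stability}
Write a radial solution of $(\Box+V)u=0$ as $u=Q\,\pd_t\phi$, and regard $Q$ as a function of $\tau=-\log|t|$ and $z=|x|^2/t^2$. Since $\pd_t\phi$ is itself a solution,
\[
\Box Q+2(\pd^\nu\log\pd_t\phi)\,\pd_\nu Q=0 .
\]
Put $D=x\cdot\nabla=2z\pd_z$ and $N=|t|\pd_t=\pd_\tau+D$. Then $t^2\pd_t^2=(N+1)N$ and $t^2\Delta=z^{-1}(D+d-2)D$. By \eqref{eq:symmode},
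\[
D\log\pd_t\phi=-\frac{2sz}{c+z},\qquad N\log\pd_t\phi=s+1-\frac{2sz}{c+z}.
\]
After multiplication by $t^2(c+z)$, the equation for $Q$ becomes
\begin{equation}\label{eq:Q}
z^{-1}\big[c(D+d-2)+z(D+d-2-4s)\big]DQ=\big[c(N+2s+3)+z(N+3-2s)\big]NQ .
\end{equation}
We shall meet solutions of the form $Q=e^{\mu\tau}(1+\mu v(z))$ with $\mu\neq0$, and of the form $Q=\tau+v(z)$, in which case we set $\mu=0$. In both cases \eqref{eq:Q} reduces to
\begin{equation}\label{eq:v}
z^{-1}\big[c(D+d-2)+z(D+d-2-4s)\big]Dv=\big[c(N+2s+3)+z(N+3-2s)\big](1+Nv),
\end{equation}
where now $N=D+\mu$. Written out, this is
\begin{multline}\label{eq:vODE}
4z(1-z)(c+z)v''+\big[(c+z)\big(2d-(4\mu+4s+10)z\big)-8sz(1-z)\big]v'\\
=\big[c(\mu+2s+3)+(\mu+3-2s)z\big](1+\mu v).
\end{multline}
The finite singular points $0$, $1$, $-c$ are regular singular. The Frobenius indices are $\{0,1-\frac d2\}$ at $0$ and $\{0,2s+1\}$ at $-c$.

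A solution of \eqref{eq:vODE}, or of its homogeneous version, that is smooth at a singular point $z_0$ is analytic there. Indeed, $y=(v,(z-z_0)v',1)$ solves a system $(z-z_0)y'=B(z)y$ with $B$ holomorphic, and formal power series solutions of such systems converge \cite[Ch.~4, \S3]{CL}. The difference between $y$ and the sum of its Taylor series is a solution vanishing to infinite order, so it is zero by Gr\"onwall's inequality.

\begin{lemma}\label{lem:mode}
Let $\Re\lambda\geq0$ and $\mu=\lambda-1$. Then \eqref{eq:v} has no solution $v\in C^\infty([0,1])$ with $v(0)=0$.
\end{lemma}

\begin{proof}
Suppose that $v=\sum_{j\geq1}v_jz^j$ is such a solution. By complex conjugation we may assume $\Im\lambda\geq0$.

\smallskip\noindent\emph{Step 1: an upper bound.} Being analytic at $0$ and $1$, the function $v$ continues holomorphically to $\C\setminus(-\infty,-c]$. We claim that
\begin{equation}\label{eq:upper}
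c^j|v_jv_{j+1}|=o\big(j^{-(d+2s+5)/2}\big).
\end{equation}
If $c>1$, the left-hand side decays exponentially, because the radius of convergence is at least $c>\sqrt c$. If $c=1$, then $(s,d)=(1,5)$. Near $z=-1$ we then have $v=a_1+a_2(1+z)^3\log(1+z)$ with $a_1,a_2$ holomorphic. For $\mu\neq0$ this is Frobenius theory applied to $1+\mu v$, and for $\mu=0$ it follows by integrating the first-order equation for $v'$. So $v'''$ is bounded in $L^2$ on the circles $|z|=\rho<1$. By Parseval's identity $v_j=o(j^{-3})$, which gives \eqref{eq:upper}.

\smallskip\noindent\emph{Step 2: the recurrence.} The Taylor coefficients of $1+Nv$ are $w_0=1$ and $w_j=(\lambda+2j-1)v_j$ for $j\geq1$. Put $p_j=c(2j+2)(2j+d)$. Comparing coefficients in \eqref{eq:v} gives $v_1=(\lambda+2s+2)/(2d)$, so that $w_1\neq0$, and
\begin{equation}\label{eq:rec}
p_jv_{j+1}=M_jw_j+(\lambda+2j-2s)w_{j-1},\qquad
M_j=c(\lambda+2j+2s+2)-\frac{2j(2j+d-2-4s)}{\lambda+2j-1},
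\end{equation}
for $j\geq1$. Let $\Gamma=\{\zeta\in\C:\Re\zeta>0,\ \Im\zeta\geq0\}$. For $j\geq2$, \eqref{eq:constants} yields
\[
0<2j+d-2-4s\leq2j-2+c\leq c(2j-1).
\]
Hence $\Re M_j\geq c(2s+2)$ and $\Im M_j\geq0$, so $M_j\in\Gamma$.

For $j=1$ we insert the value of $w_1$ and take partial fractions. This gives $p_1v_2=\widetilde M_1w_1$, where
\[
\widetilde M_1=c(\lambda+2s+4)-\frac{C_1}{\lambda+1}+\frac{C_2}{\lambda+2s+2},\qquad C_1=\frac{8s(d-2s-1)}{2s+1},\quad C_2=\frac{8sd}{2s+1}.
\]
By \eqref{eq:constants}, $d-2s-1\leq2c$ and $d\leq(2s+3)c$. For $s=1,2$ it follows that $0<C_1<c(2s+4)$ and $0<C_2<c(2s+2)^2$. The first bound gives $\Re\widetilde M_1>0$ and the second gives $\Im\widetilde M_1\geq0$. So $\widetilde M_1\in\Gamma$, and in particular $w_2\neq0$.

\smallskip\noindent\emph{Step 3: a lower bound.} The function $y\mapsto\arg(\lambda+y)$ is nonincreasing and convex on $[0,\infty)$, with the convention $\arg0=0$. Therefore the angles
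\[
\eta_j=\arg(\lambda+2j-2s)-\arg(\lambda+2j-1),\qquad j\geq2,
\]
lie in $[0,\frac\pi2)$ and decrease to $0$. The alternating sums $\theta_j=\eta_{j+1}-\eta_{j+2}+\eta_{j+3}-\cdots$, $j\geq1$, thus satisfy
\[
0\leq\theta_j<\tfrac\pi2,\qquad\theta_{j-1}+\theta_j=\eta_j\quad(j\geq2).
\]
In particular $\Re(e^{-i\theta_j}\zeta)>0$ for all $\zeta\in\Gamma$. Define
\[
J_j=\Re\big(e^{-i\theta_j}p_jv_{j+1}\overline{w_j}\big).
\]
Then $J_1=\Re(e^{-i\theta_1}\widetilde M_1)|w_1|^2>0$. For $j\geq2$, multiply \eqref{eq:rec} by $e^{-i\theta_j}\overline{w_j}$. The last term becomes
$|\lambda+2j-2s|\,|\lambda+2j-1|\,e^{i\theta_{j-1}}\overline{v_j}\,w_{j-1}$, so taking real parts gives
\[
J_j=\Re(e^{-i\theta_j}M_j)\,|w_j|^2+\frac{|\lambda+2j-2s|\,|\lambda+2j-1|}{p_{j-1}}\,J_{j-1}.
\]
Since $w_2\neq0$, we get $J_2>0$, and then
\[
J_j\geq J_2\prod_{l=3}^j\frac{(2l-2s)(2l-1)}{c\cdot2l\,(2l+d-2)}\gtrsim c^{-j}j^{-(d+2s-1)/2}.
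\]
On the other hand $J_j\lesssim j^3|v_jv_{j+1}|$ by definition. This contradicts \eqref{eq:upper}.
\end{proof}

\subsection{The stable hyperplane}

\begin{proposition}\label{prop:linear}
There is a bounded linear functional $\ell$ on $\HH^k$, real on real data, with $\ell(\ff^*)=1$ and $\ell(\SG(\tau)\ff)=e^\tau\ell(\ff)$, such that the norm of $\SG(\tau)|_{\ker\ell}$ tends to $0$ as $\tau\to\infty$.
\end{proposition}

\begin{proof}
We show that the space $\mathcal{U}$ of Lemma~\ref{lem:split} is spanned by $\ff^*$. In the cone $|x|\leq L|t|$, the solution with data $\ff\in\mathcal{D}$ is $u=|t|^{-s}(\SG(\tau)\ff)_1(x/|t|)$.

Suppose that $0\neq\ff\in\mathcal{U}$ and $\SG(\tau)\ff=e^{\lambda\tau}\ff$, and put $\mu=\lambda-1$. Then $Q=e^{\mu\tau}q(z)$, where $0\neq q\in C^\infty([0,L^2])$ solves the homogeneous version of \eqref{eq:vODE} and is therefore analytic on $[0,L^2]$. In view of the indices at $z=0$, a smooth homogeneous solution vanishing at $0$ vanishes identically. So we may normalize $q(0)=1$. If $\mu\neq0$, then $v=(q-1)/\mu$ contradicts Lemma~\ref{lem:mode}. Hence $\mu=0$, and $q-1$ is a homogeneous solution vanishing at $0$. Thus $Q=1$ and $\ff=\ff^*$.

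If $\dim\mathcal{U}>1$, there is consequently an $\ff\in\mathcal{U}$ with $\SG(\tau)\ff=e^\tau(\ff+\tau\ff^*)$. Then $Q=\tau+v(z)$ with $v$ smooth. Subtracting a multiple of $\ff^*$ from $\ff$ makes $v(0)=0$, and this again contradicts Lemma~\ref{lem:mode}.

Now let $\ell(\ff)\ff^*$ be the projection of $\ff$ onto $\mathcal{U}$ along $\mathcal{S}$. It equals $\lim_{\tau\to\infty}e^{-\tau}\SG(\tau)\ff$, so it is real for real $\ff$.
\end{proof}

\section{Nonlinear stability}\label{sec:nonlinear}

From now on all data are real. Put $\PP\ff=\ff-\ell(\ff)\ff^*$. Fix $\tau_0>0$ such that $\SG(\tau_0)|_{\ker\ell}$ has norm at most $\frac14$, and let $\varrho=e^{-\tau_0}$. The region
\[
K=\{(t,x): t\geq-1,\ \ t+|x|<L-1,\ \ t-|x|<-\varrho/2\}
\]
is a relatively open past set with base $\{-1\}\times\B_L$. It contains the disc $\{-\varrho\}\times\B_{\varrho L}$. By \eqref{eq:L} and \eqref{eq:h}, it also contains the hypersurfaces $\{(bh(\xi),b\xi):\xi\in\B_R\}$ for $b\in[\varrho,1]$.

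The closure of $K$ is compact and misses the half-line $\{t\geq0,\ x=0\}$. Choose a radial $\chi\in C_c^\infty(\R^{1,d})$ that equals $1$ on $K$ and is supported away from this half-line. If $u$ solves
\begin{equation}\label{eq:cutoff}
(\Box+\chi V)u=-\NL(u),\qquad\NL(u)=\chi\big[F(x,\phi+u)-F(x,\phi)-Vu\big],
\end{equation}
then $\phi+u$ solves \eqref{eq:radial} in $K$. We study \eqref{eq:cutoff} on the fixed time interval $I=[-1,L]$.

\subsection{Bounds for the nonlinearity}

\begin{lemma}\label{lem:product}
For smooth $u,v$ with $\tn{u}_k,\tn{v}_k\leq1$,
\[
\tn{\NL(u)-\NL(v)}_{k-1}\lesssim(\tn{u}_k+\tn{v}_k)\tn{u-v}_k,\qquad
\tn{\NL(u)}_k\lesssim\tn{u}_k\tn{u}_{k+1}.
\]
For $m>d/2$, the map $\NL$ preserves boundedness in $\tn{\cdot}_m$.
\end{lemma}

\begin{proof}
Let $H(t,x,y)$ be $\chi F_{yy}(x,\phi+y)$ or any of its derivatives. For Yang--Mills, $H$ is affine in $y$. For wave maps, $F_{yy}=2(d-3)\sin(2|x|y)/|x|$, so $H$ grows at most polynomially in $y$. In both cases $H$ has compact support in $(t,x)$.

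By Taylor's formula, $\NL(u)-\NL(v)$, $\NL(u)$ and the first derivatives of $\NL(u)$ are sums of averages of expressions $H(\cdot,w)w_1w_2$ with $\tn{w}_k\leq1$. For the difference, $w_1$ is a convex combination of $u$ and $v$, and $w_2=u-v$. In the other cases $w_1=u$, and $w_2$ is $u$ or $\pd u$. So the two estimates follow from
\[
\tn{H(\cdot,w)w_1w_2}_{k-1}\lesssim\tn{w_1}_k\tn{w_2}_k .
\]
A derivative of $H(\cdot,w)w_1w_2$ of order at most $k-1$ is a sum of terms
\[
\widetilde H(\cdot,w)\,\pd^{\alpha_1}w_1\,\pd^{\alpha_2}w_2\,\pd^{\alpha_3}w\cdots\pd^{\alpha_l}w,\qquad\sum_i|\alpha_i|\leq k-1,
\]
where $\widetilde H$ is a derivative of $H$. At each fixed time, a factor carrying $\pd^\alpha$ is controlled in $H^{k-|\alpha|}$. We apply Sobolev embedding and H\"older's inequality on a bounded set.

If $2k\geq d$, such a factor lies in $L^{2k/|\alpha|}$ when $\alpha\neq0$. The undifferentiated factors, including $\widetilde H(\cdot,w)$, lie in every $L^p$ with $p<\infty$. As $\sum_i|\alpha_i|/(2k)<\frac12$, the product is controlled in $L^2$.

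Otherwise $s=2$ and $2k=d-1$. Since $H$ is affine in $y$, there are at most three factors besides a bounded coefficient. Each lies in $L^p$ with $1/p=(2|\alpha|+1)/(2d)$, and these reciprocals add up to at most $(2k+1)/(2d)=\frac12$.

For the last claim, $u$ is bounded pointwise and $\pd^\alpha u\in L^{2m/|\alpha|}$ for $0<|\alpha|\leq m$. The same expansion, now with $\sum_i|\alpha_i|\leq m$, applies to $\NL(u)$.
\end{proof}

\subsection{One step of the evolution}

\begin{proposition}\label{prop:step}
For $\ff\in\mathcal{D}$ with $\|\ff\|_k$ small enough, \eqref{eq:cutoff} has a smooth radial solution $u$ on $I\times\R^d$ with $u[-1]=E\ff$, and
\begin{equation}\label{eq:trace}
\sup_{\varrho\leq b\leq1}\|u_b\|_\Sigma\lesssim\|\ff\|_k .
\end{equation}
The map $\Phi(\ff)=u_\varrho[-1]\big|_{\B_L}\in\mathcal{D}$ is Lipschitz continuous for $\|\cdot\|_k$ and satisfies
\begin{equation}\label{eq:quadratic}
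\|\Phi(\ff)-\SG(\tau_0)\ff\|_k\lesssim\|\ff\|_k^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $u^0=0$, and let $u^{i+1}$ solve $(\Box+\chi V)u^{i+1}=-\NL(u^i)$ with data $E\ff$. The iterates are smooth, radial and supported in a fixed compact set. By Lemmas~\ref{lem:energy} and~\ref{lem:product}, they satisfy $\tn{u^i}_k\lesssim\|\ff\|_k$ and form a Cauchy sequence for $\tn{\cdot}_k$, provided that $\|\ff\|_k$ is small. The same lemmas give
\[
\tn{u^{i+1}}_{k+1}\lesssim\|\ff\|_{k+1}+\|\ff\|_k\tn{u^i}_{k+1},
\]
so the iterates are also bounded in $\tn{\cdot}_{k+1}$. Now $k+1>d/2$. For $m>d/2$, boundedness of $u^i$ in $\tn{\cdot}_m$ implies that of $\NL(u^i)$, and hence boundedness of $u^{i+1}$ in $\tn{\cdot}_{m+1}$. So the iterates are bounded in all these norms, and their limit $u$ is a smooth solution.

We have $\tn{\NL(u)}_{k-1}\lesssim\|\ff\|_k^2$. Lemma~\ref{lem:energy}, applied to $u$, to the difference of two solutions and to $u-u^1$, yields \eqref{eq:trace}, the Lipschitz bound and $\tn{u-u^1}_k\lesssim\|\ff\|_k^2$. Finally, $(\Box+V)u^1=0$ in the past set $K$, so $(u^1)_\varrho[-1]=\SG(\tau_0)\ff$ on $\B_L$. This proves \eqref{eq:quadratic}.
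\end{proof}

\subsection{Selection of a decaying orbit}
Call a path $\gamma:[\sigma_-,\sigma_+]\to\mathcal{D}$, continuous for $\|\cdot\|_k$, a \emph{$\delta$-crossing} if
\[
\|\PP\gamma(\sigma)\|_k\leq\delta\ \text{ for all }\sigma,\qquad\ell(\gamma(\sigma_-))\leq-\delta,\qquad\ell(\gamma(\sigma_+))\geq\delta .
\]

\begin{proposition}\label{prop:shoot}
If $\delta>0$ is small enough, then every $\delta$-crossing passes through a point $\ff$ such that all iterates $\Phi^j(\ff)$ are defined and $\|\Phi^j(\ff)\|_k\lesssim2^{-j}\delta$.
\end{proposition}

\begin{proof}
By the intermediate value theorem, a $\delta$-crossing $\gamma$ restricts to a $\delta$-crossing on a subinterval where $|\ell(\gamma)|\leq\delta$. There $\|\gamma\|_k\lesssim\delta$, so $\Phi\circ\gamma$ is defined and continuous. By \eqref{eq:quadratic} and the choice of $\tau_0$,
\[
\|\PP\Phi(\gamma)\|_k\leq\tfrac14\delta+O(\delta^2),\qquad\ell(\Phi(\gamma))=e^{\tau_0}\ell(\gamma)+O(\delta^2).
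\]
Hence $\Phi\circ\gamma$ is a $\frac\delta2$-crossing on this subinterval. Repeating the argument gives nested compact intervals, on the $j$-th of which $\|\Phi^j\circ\gamma\|_k\lesssim2^{-j}\delta$. Any common point of these intervals will do.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:radial}}
We may assume $\varepsilon>0$. Uniqueness holds because $\Omega_T$ is a past set.

\smallskip\noindent\emph{The blowup time.} For $|\sigma|\leq\frac12$ put $T=1/(1-\sigma)$, and pass from $\psi$ to
\[
\Psi(t,x)=T^s\psi(T+Tt,Tx).
\]
This preserves \eqref{eq:radial}. It turns $\psi_T^*$ into $\phi$, and $\psi_1^*$ into $\phi(t+\sigma,x)$. The initial condition becomes $\Psi[-1]=\phi[-1]+\gamma(\sigma)$, where
\[
\gamma(\sigma)=\phi[\sigma-1]-\phi[-1]+\big(T^sf(T\,\cdot),\,T^{s+1}g(T\,\cdot)\big).
\]
Restricted to $\B_L$, this is a continuous path in $\mathcal{D}$ with $\|\gamma(\sigma)-\sigma\ff^*\|_k\lesssim\sigma^2+\varepsilon$. Let $\delta$ be a large fixed multiple of $\varepsilon$. If $\varepsilon_0$ is small, then $\gamma|_{[-2\delta,2\delta]}$ is a $\delta$-crossing. Proposition~\ref{prop:shoot} provides $\sigma$, and with it $T$, such that
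\[
|T-1|\lesssim\varepsilon,\qquad\|\ff_j\|_k\lesssim2^{-j}\varepsilon,\qquad\text{where }\ff_j=\Phi^j(\gamma(\sigma)).
\]
Let $u^{(j)}$ be the solution from Proposition~\ref{prop:step} with data $\ff_j$.

\smallskip\noindent\emph{Construction of the solution.} Let $\mathcal{W}$ be the union of all relatively open past sets in $\{t\geq-1\}$ that carry a smooth solution of \eqref{eq:radial} with the data $\phi[-1]+\gamma(\sigma)$. By uniqueness these solutions agree on overlaps, and they define a smooth radial solution $\Psi$ on $\mathcal{W}$. Since $f$ and $g$ vanish for $|x|\geq r$, the set $\mathcal{W}$ contains
\[
\Lambda=\{0\leq t+1<|x|-r/T\},
\]
and $\Psi=\phi(t+\sigma,x)$ there. This is the assertion about $\Lambda_T$. We claim that for all $j\geq0$
\begin{equation}\label{eq:glue}
\varrho^jK\subset\mathcal{W}\qquad\text{and}\qquad(\Psi-\phi)_{\varrho^j}=u^{(j)}\ \text{ in }K .
\end{equation}
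This is clear for $j=0$. Assume it for some $j$. The base of $\varrho^{j+1}K$ lies in $\varrho^jK\subset\mathcal{W}$, so $\mathcal{W}\cup\varrho^{j+1}K$ is a relatively open past set. By the definition of $\Phi$, the function $(\Psi-\phi)_{\varrho^{j+1}}$ has data $\ff_{j+1}$ on $\{-1\}\times\B_L$. By uniqueness, $\Psi$ agrees on $\mathcal{W}\cap\varrho^{j+1}K$ with the corresponding rescaling of $\phi+u^{(j+1)}$. So $\Psi$ extends smoothly to the union, and \eqref{eq:glue} follows for $j+1$.

In the present coordinates, $\Omega_T$ is the set $\{-1\leq t<\kappa|x|\}$. Let $(t,x)$ be a point of it outside $\Lambda$. Then $(1-\kappa)|x|<1+2r$, so $t+|x|<L-1$ by \eqref{eq:L}. As $(t,x)\neq(0,0)$, there is a largest $j\geq0$ with
\[
t\geq-\varrho^j\qquad\text{and}\qquad t+|x|<(L-1)\varrho^j .
\]
If $t<-\varrho^{j+1}$, then $|x|-t>\varrho^{j+1}$. Otherwise $t+|x|\geq(L-1)\varrho^{j+1}$, and
\[
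|x|-t>(1-\kappa)|x|\geq\tfrac12(1-\kappa)(t+|x|)\geq\varrho^{j+1}.
\]
In either case $(t,x)\in\varrho^jK$. Hence the solution exists and is smooth in all of $\Omega_T$.

\smallskip\noindent\emph{The estimate.} For an original time $t\in[0,T)$, put $a=(T-t)/T$. The left-hand side of \eqref{eq:main} is exactly $\|(\Psi-\phi)_a\|_\Sigma$. Write $a=\varrho^jb$ with $b\in(\varrho,1]$, and let $\omega=(\log2)/\tau_0$. By \eqref{eq:glue} and \eqref{eq:trace},
\[
\|(\Psi-\phi)_a\|_\Sigma=\|(u^{(j)})_b\|_\Sigma\lesssim2^{-j}\varepsilon=\varrho^{j\omega}\varepsilon\leq2a^\omega\varepsilon .
\]
This completes the proof. \qed

\subsection{Proof of Theorems~\ref{thm:WM} and~\ref{thm:YM}}
It remains to compare norms in dimensions $n$ and $d=n+2$.

\begin{lemma}\label{lem:lift}
Let $m\geq0$ be an integer and let $p$ be smooth and radial. Then $\|xp\|_{H^m(\R^n)}\simeq\|p\|_{H^m(\R^d)}$ if $p$ has compact support, and in general $\|xp\|_{H^m(\B_R^n)}\lesssim\|p\|_{H^m(\B_R^d)}$.
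\end{lemma}

\begin{proof}
Let $\hat p$ be the radial profile of the unitary Fourier transform of $p$ on $\R^{n+2}$. By Bochner's identity \cite[Ch.~IV, Theorem 3.10]{SW}, the Fourier transform of $xp$ on $\R^n$ is $-i\xi\,\hat p(|\xi|)$. So the squares of both global norms are comparable to $\int_0^\infty(1+\rho^2)^m|\hat p(\rho)|^2\rho^{n+1}\,d\rho$. For the second claim, apply the first to a radial Sobolev extension of $p$ from $\B_R^d$.
\end{proof}

In both proofs, $p_t$ and $p^*$ denote the pullbacks of $(T-t)^s\psi$ and $(T-t)^s\psi_T^*$ from $\Sigma_T(t)$ to $\B_R$. Thus $p^*(\xi)=\phi(h(\xi),\xi)$ does not depend on $t$. By Lemma~\ref{lem:lift}, the estimate \eqref{eq:main} implies
\begin{equation}\label{eq:lifted}
\|\xi p_t-\xi p^*\|_{H^k(\B_R^n)}\lesssim\varepsilon\Big(\frac{T-t}{T}\Big)^\omega .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:WM}]
Since $k>n/2$, the space $H^k$ on a ball in $\R^n$ is an algebra that acts boundedly on $H^{k-1}$, and composition with a smooth map is Lipschitz on its bounded subsets.

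The hypotheses give $X^{n+1}>-1$ on $\R^n$, so $|xf|<\pi$ everywhere by continuity from $x=0$. Let $\Log$ be the inverse of $\Exp$ on $\{|y|<\pi\}$. Then
\[
(xf,xg)=(\Log X,\ d\Log_XY),
\]
and the same formula recovers $x\psi_1^*[0]$ from $U_1^*[0]$. In particular $(f,g)=\psi_1^*[0]$ for $|x|\geq r$.

On $\B_r$, both $X$ and $U_1^*(0,\cdot)$ take values in the compact cap $\{y\in\mathbb{S}^n:y^{n+1}\geq-1+\varepsilon_r\}$; for $U_1^*$ this is the upper bound on $\varepsilon_r$. Near the cap, $\Log$ is the restriction of a smooth map on $\R^{n+1}$. Together with Lemma~\ref{lem:lift}, this gives
\[
\varepsilon:=\|(f,g)-\psi_1^*[0]\|_{H^k\times H^{k-1}(\R^d)}\lesssim\delta/M .
\]
For $M$ large and $\delta^*$ small, Theorem~\ref{thm:radial} yields $T\in[1-\delta,1+\delta]$ and a solution $\psi$. Then $U=\Exp(x\psi)$ is a smooth wave map on $\Omega_T$ with data $(X,Y)$, and it equals $U_1^*$ in $\Lambda_T$. It is unique because $\Omega_T$ is a past set. The pullback of $U-U_T^*$ from $\Sigma_T(t)$ is $\Exp(\xi p_t)-\Exp(\xi p^*)$, so \eqref{eq:lifted} gives the stability estimate.
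\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:YM}]
The map $\mathcal{A}$ is linear and injective, so Lemma~\ref{lem:lift} gives $\varepsilon=\|(f,g)\|_{H^k\times H^{k-1}(\R^d)}\lesssim\delta/M$. For $M$ large and $\delta^*$ small, Theorem~\ref{thm:radial} yields $T\in[1-\delta,1+\delta]$ and $\psi$. The connection $A=\mathcal{A}(x\psi)$ solves the Cauchy problem and equals $A_1^*$ in $\Lambda_T$. It is unique, since any smooth equivariant solution has a smooth profile solving \eqref{eq:radial}. The pullbacks of $A-A_T^*$ and $A_T^*$ from $\Sigma_T(t)$ are $(T-t)^{-1}\mathcal{A}(\xi p_t-\xi p^*)$ and $(T-t)^{-1}\mathcal{A}(\xi p^*)$. So the stability estimate follows from \eqref{eq:lifted}.
\end{proof}

\end{document}
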